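# Ptolemy systems and laminated lambda lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Fomin–Thurston theorem that realizes cluster algebras of marked surfaces, with arbitrary geometric coefficients, by lambda lengths on a laminated Teichmüller space. On the universal cover, ordinary and tropical lambda lengths obey the same three rules. In the first case these are identities for $2\times2$ determinants, and in the second they are identities for distances in a tree. One computation in a quadrilateral then gives both the exchange relations and the mutation of coefficients. We also recover the bijection between tagged arcs and cluster variables over an arbitrary semifield.

## 1. Introduction

### Overview of the main results

A cluster algebra of geometric type that comes from a marked surface is specified by a family of laminations on the surface. S. Fomin and D. Thurston proved that its cluster variables are functions on a Teichmüller space: the variable attached to a tagged arc is its lambda length divided by its tropical lambda length [FT, Theorem 15.6]. They deduced that, over any semifield, cluster variables correspond bijectively to tagged arcs [FT, Theorem 6.1]. We reprove both results in their original generality, as Theorems 7.5 and 3.1.

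The proof has three steps.

1. We isolate three rules for a function of two marked points in the universal cover, and call a function obeying them a *Ptolemy system*. The quotient of two systems with equal boundary values satisfies the exchange relations. The coefficients are the cross-ratios of the denominator.
2. We check the rules for hyperbolic structures and for laminations.
3. We tell cluster variables apart by evaluating them at one point, where they become integers.

This removes several layers of the original argument. We need no non-normalized exchange patterns and no theory of rescaling them [FT, Chapters 2, 3, 11]. The coefficient checks left to the reader in [FT, Theorems 8.6 and 11.1] are replaced by Proposition 4.3, which is proved in full. We also need no separate digon relations and no degenerating metrics.

From [FT] we take only definitions. Besides elementary facts about horocycles and trees, we quote the combinatorics of tagged flips [FST] and W. Thurston's shear coordinates [FG2]. Theorem 3.1 also uses the separation formulas of [FZ].

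### Structure of the paper

Section 2 fixes conventions, and Section 3 states the result for arbitrary semifields. Section 4 treats Ptolemy systems. Sections 5 and 6 supply the two geometric examples, and Section 7 proves the theorems.

### Historical notes

Lambda lengths are due to Penner [P]. Their relation to cluster algebras was found in [FG1, GSV]. Theorem 3.1 was proved in [FST] for all surfaces except closed ones with two punctures. Opened lambda lengths, and the idea of dividing them by tropical ones, belong to [FT]. So does the use of tropical cross-ratios to mutate shear coordinates. Similar quotients occur in the symplectic double [FG3, A].

Other ingredients also have precedents. Allegretti and Bridgeland [AB, §9] studied cross-ratios of framed local systems on signed triangulations, and their mutation. Fomin, Williams and Zelevinsky [FWZ, §5.4] model notched arcs in a once-punctured disk by a rescaled second eigenvector, and (5.1) is their determinant identity applied at every puncture. The Farey picture in Lemma 7.4 is familiar from the theory of friezes and appears for tagged arcs in Felikson–Tumarkin [FeT, §3]. Our contribution is the reduction of the whole theorem to Proposition 4.3 and the two short verifications that follow it.

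## 2. Tagged triangulations and exchange patterns

Let $\mathbf S$ be a compact connected oriented surface. Let $\mathbf M$ be a finite nonempty set of marked points meeting every boundary component. As in [FT], we exclude spheres with at most three punctures, monogons with at most one puncture, and unpunctured digons and triangles. We write $[b]_+=\max(b,0)$.

**Definition 2.1** (*Presentations*). A self-folded triangle of an ideal triangulation $\Delta$ has a doubled side, its *radius*, and an enclosing loop, its *noose*. Let $\varepsilon$ assign a tag, plain or notched, to each puncture. Tag the arcs of $\Delta$ according to $\varepsilon$, with ends on the boundary plain. Then replace each noose by a copy of its radius whose tag at the enclosed puncture is reversed. The result is a tagged triangulation $T$, *presented* by $(\Delta,\varepsilon)$. The two tagged arcs that come from one self-folded triangle are *twins*.

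For $f\in T$, let $f^\circ$ be the corresponding arc of $\Delta$. Call $f$ *exposed* if $f^\circ$ is not a radius. Put $\pi(f)=f^\circ$ if $f$ is exposed, and otherwise let $\pi(f)$ be the noose around $f^\circ$. The *signed adjacency matrix* $B(T)=(b_{ef})$ is a sum over the triangles of $\Delta$ that are not self-folded. A triangle contributes $1$ to $b_{ef}$ if $\pi(f)$ follows $\pi(e)$ clockwise in it, and $-1$ if $\pi(f)$ precedes $\pi(e)$.

We use the following facts from [FST, §§7 and 9].

- Every tagged triangulation has a presentation. It is unique up to changing $\varepsilon$ at punctures inside self-folded triangles, and such a change interchanges the roles of two twins. Hence any arc can be exposed, and so can any two arcs that are not twins.
- Every $e\in T$ has a unique flip $T'=T\setminus\{e\}\cup\{e'\}$, and $B(T')$ is the mutation of $B(T)$ at $e$. If $e$ is exposed, then $T'$ is presented by $(\Delta',\varepsilon)$, where $\Delta'$ is the ordinary flip of $\Delta$ at $e^\circ$.
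- The graph $\mathbf E$ of tagged triangulations and flips is connected. On a closed surface with one puncture this requires the usual convention, which we adopt, that only plain arcs are admitted.

The *quadrilateral* of an exposed arc $e$ is the union of the two triangles adjacent to a lift of $e^\circ$ in the universal cover. We number its corners $1,2,3,4$ clockwise so that the diagonal is $13$.

**Definition 2.2** (*Shear coordinates*). Let $L$ be an integral unbounded lamination [FT, Definition 12.1], and let $e\in T$ be exposed. Reverse the spirals of $L$ at the punctures where $\varepsilon$ is notched. Then $b_e(T,L)$ is the number of lifted curves crossing both $12$ and $34$, minus the number crossing both $23$ and $41$. For a finite family $\mathbf L=(L_i)_{i\in I}$, the matrix $\tilde B(T,\mathbf L)$ is $B(T)$ with the rows $(b_e(T,L_i))_{e\in T}$ appended.

**Definition 2.3** (*Exchange patterns*). A normalized exchange pattern on $\mathbf E$ over a semifield $(\mathbb P,\oplus,\cdot)$ consists of cluster variables $x_\gamma$, indexed by tagged arcs, and coefficients $y_e(T)\in\mathbb P$ for $e\in T$. Each cluster $(x_f)_{f\in T}$ freely generates the ambient field over the fraction field of $\mathbb{ZP}$. For each flip, with $y_e=y_e(T)$ and $f\ne e$ in $T$,

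$$x_e\,x_{e'}=\frac{y_e\prod_f x_f^{[b_{fe}]_+}+\prod_f x_f^{[-b_{fe}]_+}}{y_e\oplus1},\tag{2.1}$$

$$y_{e'}(T')=y_e^{-1},\qquad y_f(T')=y_f(T)\,y_e^{[b_{ef}]_+}(y_e\oplus1)^{-b_{ef}}.\tag{2.2}$$

These rules are symmetric in $T$ and $T'$. In the notation of [FT], $y_e=p_e^+/p_e^-$.

The tropical semifield $\operatorname{Trop}(q_i:i\in I)$ consists of Laurent monomials, with $\oplus$ taking minima of exponents. In this semifield, (2.2) is matrix mutation for the rows of exponents of the $y_e$.

## 3. Structural results

The following statement involves no geometry. It is proved at the end of Section 7.

**Theorem 3.1.** *Let $\mathbb P$ be any semifield and let $T_0\in\mathbf E$. Every normalized seed with exchange matrix $B(T_0)$ extends to a unique exchange pattern on $\mathbf E$. Its cluster variables $x_\gamma$ are pairwise distinct. In particular, $\mathbf E$ is its exchange graph.*

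## 4. Ptolemy systems

This section contains all the cluster algebra computations of the paper.

**Definition 4.1** (*Vertices and sites*). Open each puncture $p$ into a boundary circle $C_p$ with one marked point $M_p$. Let $U$ be the universal cover of the opened surface, with deck group $\Gamma$. A *plain vertex* is a lift of a marked point.

If $v$ lies over $M_p$, its *site* is the boundary line of $U$ through $v$. Let $g_v$ be the generator of the stabilizer of this line that turns clockwise around $C_p$. We add a formal copy $v^{\bowtie}$ of $v$, a *notched vertex*, with the same site and the same generator, and we put $(v^{\bowtie})^{\bowtie}=v$. If $v$ lies over a marked point of $\partial\mathbf S$, its site is $v$ itself and $g_v=1$.

The sites are cyclically ordered around $U$. They are the corners of the lifted ideal triangulations. A tagged arc or boundary segment is *represented* by a pair of suitably tagged vertices at the two ends of one of its lifts. The unordered pair is unique up to the action of $\Gamma$ and the *twists* $v\mapsto g_v^{\pm1}v$ of either member. Such pairs encode the lifted arcs of [FT].

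**Definition 4.2** (*Ptolemy systems*). A *Ptolemy system* in a semifield is a symmetric $\Gamma$-invariant function $c(u,v)$ of two vertices at distinct sites, together with an element $c(p)$ for each puncture, subject to three rules.

- **(P1)** If $v$ lies over $M_p$, then $c(u,g_vv)=c(p)^{\pm1}c(u,v)$. The sign is $+$ for plain $v$ and $-$ for notched $v$.
- **(P2)** If four vertices $1,2,3,4$ have distinct sites in clockwise order, then $c_{13}c_{24}=c_{23}c_{41}\oplus c_{12}c_{34}$.
- **(P3)** If $v$ lies over $M_p$, then $c(u,g_vu)=c(u,v)\,c(u,v^{\bowtie})$.

The *boundary values* of $c$ are the $c(p)$ and the values of $c$ on the boundary segments of $\mathbf S$.

For $e\in T$, expose $e$ and choose vertices, tagged by $\varepsilon$, at the corners of its quadrilateral. Define the *cross-ratio*

$$y_e(T)=\frac{c_{23}\,c_{41}}{c_{12}\,c_{34}}.$$

By (P1), it does not depend on the vertices chosen. Nor does it depend on the presentation. Indeed, a puncture inside a self-folded triangle is a corner only if $e^\circ$ is the noose of that triangle, and then its tag is fixed by the requirement that $e$ be exposed.

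**Proposition 4.3.** *Let $c$ be a Ptolemy system in a semifield $\mathbb P$. Let $\lambda$ be a Ptolemy system in the semifield of positive functions on some set, with ordinary addition. Interpret elements of $\mathbb P$ as positive functions through a homomorphism of multiplicative groups, and suppose that $\lambda$ and $c$ then have equal boundary values.*

*Then $x=\lambda/c$ takes a single value $x_\gamma$ on the pairs representing a tagged arc $\gamma$. These values and the cross-ratios of $c$ satisfy (2.1) and (2.2).*

*Proof.* By (P1), $x$ is invariant under twists, so $x_\gamma$ is well defined. Moreover $x=1$ on boundary segments. By (P3), the value of $x$ on a noose is the product of its values on the two twins. Thus, if $a$ is a boundary segment or an arc of $\Delta$ other than a radius, tagged by $\varepsilon$, then

$$x(a)=\prod_{f:\ \pi(f)=a}x_f.\tag{4.1}$$

Expose $e$ and consider its quadrilateral. If the diagonal $13$ is a noose, then $24$ has exactly one end at the enclosed puncture and is not a noose. Interchanging $T$ and $T'$ if necessary, we may therefore assume that $24$ is not a noose. Then the triangles $124$ and $234$ are not self-folded, so $12\ne41$ and $23\ne34$ as arcs in $\mathbf S$.

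Call $12,34$ the *following* sides and $23,41$ the *preceding* sides. By the previous paragraph, a following side can equal a preceding side only when $e^\circ$ is a noose and both sides are its radius. No other radius can be a side. So there is no cancellation in the sum defining $b_{ef}$, and

$$[b_{ef}]_+=\#\{\text{following sides equal to }\pi(f)\},\qquad [b_{fe}]_+=\#\{\text{preceding sides equal to }\pi(f)\}.\tag{4.2}$$

*The exchange relation.* Divide (P2) for $\lambda$ by $c_{13}c_{24}=c_{12}c_{34}(y_e\oplus1)$. This gives

$$x_{13}\,x_{24}=\frac{y_e\,x_{23}x_{41}+x_{12}x_{34}}{y_e\oplus1}.$$

If $e^\circ$ is not a noose, this is (2.1), by (4.1) and (4.2). If it is a noose, the twin $f$ of $e$ contributes one extra factor $x_f$ to each of the three products. Cancelling it gives (2.1).

*The coefficients.* Rotating the quadrilateral shows that $y_{e'}(T')=y_e^{-1}$. Next let $f\ne e$ be an arc that is not the twin of $e$, and expose it too. It stays exposed in $\Delta'$, because the flip creates no self-folded triangle.

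The cross-ratio $y_f$ is a product of two factors, one for each triangle adjacent to a lift of $f^\circ$. Each factor is the value of $c$ on the side preceding $f^\circ$, divided by its value on the side following $f^\circ$. The flip changes a factor only when its triangle lies in a lift of the quadrilateral of $e$.

- If $f^\circ$ is the side $12$, the factor changes from $c_{13}/c_{23}$ to $c_{41}/c_{24}$. By (P2), it is multiplied by $y_e/(y_e\oplus1)$.
- If $f^\circ$ is the side $23$, the factor changes from $c_{12}/c_{13}$ to $c_{24}/c_{34}$. It is multiplied by $y_e\oplus1$.

The sides $34$ and $41$ behave like $12$ and $23$, respectively. With (4.2), this proves (2.2) for $f$.

Finally, let $f$ be the twin of $e$, so that $b_{ef}=0$. We may take the corners of the quadrilateral of $e$ to be $(u,w,gu,v)$, where $v$ lies over the enclosed puncture and $g=g_v^{\pm1}$. The quadrilateral of $f$ is $(u,w,gu,v^{\bowtie})$ in $T$ and $(u,w,v,g^{-1}w)$ in $T'$. By (P1), twisting by $g$ multiplies $c(\cdot,v)$ by some element $\kappa$ and multiplies $c(\cdot,v^{\bowtie})$ by $\kappa^{-1}$. Using $\Gamma$-invariance, we get

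$$y_f(T)=\frac{c(w,gu)\,c(u,v^{\bowtie})}{c(u,w)\,c(gu,v^{\bowtie})}=\frac{c(w,gu)}{\kappa\,c(u,w)}=\frac{c(w,v)\,c(g^{-1}w,u)}{c(u,w)\,c(g^{-1}w,v)}=y_f(T').\qquad\square$$

## 5. Lambda lengths as determinants

We restate the definitions of [FT, Chapter 10] on the universal cover, where the three rules become linear algebra.

**Definition 5.1** (*Lambda lengths*). A *decorated structure* $\sigma$ is a complete finite-area hyperbolic metric with geodesic boundary. It has cusps at the marked points of $\partial\mathbf S$. At each puncture $p$ it has either a cusp or an oriented closed geodesic $C_p$. The *decoration* consists of a horocycle at each cusp and the position of $M_p$ on each geodesic $C_p$. Structures are taken up to isotopy fixing the marked points.

Put $\lambda(p)=e^{l(p)/2}$. Here $l(p)=0$ at a cusp. Otherwise $l(p)$ is the length of $C_p$, taken with sign $+$ if $C_p$ is oriented clockwise and $-$ if not.

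The universal cover is a convex subset of $\mathbb H^2$, and each vertex $v$ receives a horocycle $H_v$. For plain $v$, the rules are as follows.

- Over a cusp, $H_v$ is the lift of the given horocycle. If the cusp is a puncture, $H_{v^{\bowtie}}$ is the lift of the horocycle of reciprocal length.
- Over a geodesic $C_p$, the horocycle $H_v$ passes through $v$ and is centred at the forward end of its boundary line. The horocycle $H_{v^{\bowtie}}$ is centred at the backward end. It crosses the line at signed distance $\nu(p)=2\ln|\lambda(p)-\lambda(p)^{-1}|$ behind $v$.

Set $\lambda(u,v)=e^{l/2}$, where $l$ is the signed distance between $H_u$ and $H_v$.

**Lemma 5.2.** *For every $\sigma$, the function $\lambda$ is a Ptolemy system in $(\mathbb R_{>0},+,\cdot)$.*

*Proof.* Horocycles in the upper half-plane correspond $\mathrm{SL}_2(\mathbb R)$-equivariantly to nonzero vectors in $\mathbb R^2$, up to sign. The vector $(a,0)$ gives the line $\operatorname{Im}z=a^2$. For $b\neq0$, the vector $(a,b)$ gives the circle of diameter $b^{-2}$ tangent to the real axis at $a/b$. If $\xi_v$ is the vector of $H_v$, then $\lambda(u,v)=|\det(\xi_u,\xi_v)|$, as one checks on $(a,0)$ and $(0,b)$. The centres of the horocycles have the cyclic order of the sites, so (P2) is the Plücker relation.

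Let $v$ be a plain vertex over $M_p$. Put $\mu=\lambda(p)$ and normalize $\xi_v=(1,0)$. Then $g_v$ acts by a matrix

$$G=\begin{pmatrix}\mu&s\\0&\mu^{-1}\end{pmatrix}.$$

At a cusp, $\mu=1$. Otherwise we take the boundary line to be the imaginary axis, so that $s=0$ and $v=i$. In both cases we may take

$$\xi_{v^{\bowtie}}=(-s,\ \mu-\mu^{-1}).$$

Indeed, at a cusp the lines at heights $1$ and $s^2$ project to curves of lengths $|s|$ and $1/|s|$. In the other case, the circle of diameter $(\mu-\mu^{-1})^{-2}$ tangent at $0$ meets the axis at signed distance $\nu(p)$ below $i$.

Now $G\xi_v=\mu\xi_v$ and $G\xi_{v^{\bowtie}}=\mu^{-1}\xi_{v^{\bowtie}}$, which gives (P1). For any $\xi=(a,b)$ we have

$$\det(\xi,G\xi)=-b\bigl((\mu-\mu^{-1})a+sb\bigr)=\det(\xi,\xi_v)\det(\xi,\xi_{v^{\bowtie}}),\tag{5.1}$$

which gives (P3). $\square$

**Remark 5.3.** Identity (5.1) determines $H_{v^{\bowtie}}$. It is the unique horocycle such that the signed distance from any horocycle $H$ to $g_vH$ is the sum of the signed distances from $H$ to $H_v$ and to $H_{v^{\bowtie}}$. This describes the conjugate horocycle without the correction term $\nu(p)$, as asked in [FT, Question 10.13].

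## 6. Tropical lambda lengths as distances in a tree

We now restate the definitions of [FT, Chapter 14] in the same way.

**Definition 6.1** (*Tropical lambda lengths*). A *lift* $\overline L$ of a lamination $L$ is obtained by letting its spiralling curves end on the circles $C_p$, away from $M_p$. Each $C_p$ is oriented against the spirals, or arbitrarily if there are none. The lifts to $U$ of the curves of $\overline L$ are called *leaves*. Let $d(u,v)$ be the number of leaves separating $u$ from $v$. This is the minimal intersection number of $\overline L$ with the corresponding path.

For $v$ over $M_p$, let $k_v$ be the number of ends of $\overline L$ on $C_p$. Let $h_v=g_v^{\pm1}$ move along the orientation of $C_p$ if $v$ is plain, and against it if $v$ is notched. For other vertices put $k_v=0$ and $h_v=1$. Put $n_v=1$ for notched $v$ and $n_v=0$ for plain $v$. The *transverse measure* is

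$$l(u,v)=d(h_u^Mu,\,h_v^Nv)-(M-n_u)k_u-(N-n_v)k_v\qquad(M,N\gg0).\tag{6.1}$$

Thus, for an arc wound far enough, one counts intersections and adds $k_v$ for each notched end. Also put $l(p)=\pm k_v$, with sign $+$ if $C_p$ is oriented clockwise.

Given lifts of a family $\mathbf L=(L_i)_{i\in I}$, with transverse measures $l_i$, define elements of $\operatorname{Trop}(q_i^{1/2}:i\in I)$ by

$$c(u,v)=\prod_i q_i^{-l_i(u,v)/2},\qquad c(p)=\prod_i q_i^{-l_i(p)/2}.$$

**Lemma 6.2.** *The function $c$ is a well-defined Ptolemy system. Its cross-ratios are $y_e(T)=\prod_i q_i^{\,b_e(T,L_i)}$.*

*Proof.* It suffices to treat one lamination. The leaves cut $U$ into regions whose adjacency graph is a tree, and $d$ is distance in this tree.

Let $v$ lie over $M_p$. No leaf has both ends on the site of $v$, and no leaf is invariant under $g_v$, because laminations contain no curves parallel to $C_p$ or to a piece of it. So the site of $v$ traces a geodesic $A_v$ in the tree, along which $g_v$ translates by $k_v$. If $k_v=0$, then $A_v$ is a single point, the only fixed point of $g_v$.

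At most $k_v$ leaves join the site of $v$ to any other given site, since no nontrivial power of $g_v$ preserves the latter. Hence the geodesics of distinct sites have bounded overlap, and (6.1) is independent of large $M$ and $N$. It follows that $l(u,h_vv)=l(u,v)+k_v$, which is (P1).

For (P2), replace each of the four vertices $v$ by $h_v^Nv$, with $N$ large. Suppose that $m_+$ leaves separate $\{2,3\}$ from $\{4,1\}$, that $m_-$ leaves separate $\{1,2\}$ from $\{3,4\}$, and that $m_0$ leaves separate one vertex from the other three. Then

$$d_{12}+d_{34}=m_0+2m_+,\qquad d_{23}+d_{41}=m_0+2m_-,\qquad d_{13}+d_{24}=m_0+2m_++2m_-.$$

Leaves are disjoint, so $m_+m_-=0$, and the third sum is the maximum of the first two. The correction terms in (6.1) change all three sums by the same amount. This proves (P2) and shows that the cross-ratio is $q^{m_+-m_-}$.

Apply this to the quadrilateral of $e$. Winding a corner in the direction of $h_v$ is equivalent to making the ends of $\overline L$ spiral in the opposite direction. This gives the spirals of $L$ at a plain corner and the reversed spirals at a notched corner. So $m_+-m_-=b_e(T,L)$ by Definition 2.2.

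For (P3), take $v$ plain and put $u'=h_u^Mu$, with $M$ large. Let $\delta$ be the distance from $u'$ to $A_v$. Let $t$ be the position of the nearest point of $A_v$, measured from $v$ in the direction of $h_v$. For large $N$,

$$d(u',h_v^{\pm N}v)=\delta+Nk_v\mp t,\qquad d(u',g_vu')=2\delta+k_v.$$

Therefore $l(u,v)+l(u,v^{\bowtie})=2\delta+k_v-2(M-n_u)k_u=l(u,g_vu)$. $\square$

## 7. Laminated Teichmüller spaces

We now divide the system of Section 5 by the system of Section 6. Fix a family $\mathbf L=(L_i)_{i\in I}$ and a lift of each $L_i$. Let $n$ be the number of arcs in a triangulation.

**Definition 7.1** (*Laminated lambda lengths* [FT, Definitions 15.1 and 15.3]). The space $\overline{\mathcal T}(\mathbf S,\mathbf M,\mathbf L)$ consists of the pairs $(\sigma,q)$ with $\sigma$ a decorated structure and $q\in\mathbb R_{>0}^I$, such that $\lambda$ and $c$ have equal boundary values when $c$ is evaluated at $q$. It carries the weakest topology in which the $q_i$ and the lambda lengths of lifted ordinary arcs are continuous. The *laminated lambda length* of a tagged arc $\gamma$ is the function

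$$x_\gamma=\lambda(u,v)/c(u,v),$$

where $(u,v)$ is any pair representing $\gamma$.

By Proposition 4.3 and Lemmas 5.2 and 6.2, these functions satisfy (2.1). It remains to see that they are coordinates and that they are distinct. We use the classical shear coordinates.

**Theorem 7.2** (W. Thurston; see [FG2, §§3.1 and 4.1]). *Let $\Delta$ be an ideal triangulation without self-folded triangles.*

*(a) The shear coordinates give a bijection from integral unbounded laminations to $\mathbb Z^n$.*

*(b) The cross-ratios of the quadrilaterals of $\Delta$ give a bijection from undecorated structures to $\mathbb R_{>0}^n$.*

In (b), an undecorated structure is a metric as in Definition 5.1, with orientations of the geodesics $C_p$. The corners of the quadrilaterals are placed at the cusps and at the forward ends of the boundary lines. A triangulation without self-folded triangles always exists [FST, Lemma 2.13].

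**Proposition 7.3.** *For every $T\in\mathbf E$, the functions $(x_f)_{f\in T}$ and $(q_i)_{i\in I}$ give a homeomorphism $\overline{\mathcal T}(\mathbf S,\mathbf M,\mathbf L)\to\mathbb R_{>0}^{n+|I|}$.*

*Proof.* Each relation (2.1) defines a self-homeomorphism of the target, and $\mathbf E$ is connected. So we may assume that $T=\Delta$ is plain and has no self-folded triangles.

Fix positive values of the $x_f$ and $q_i$. They prescribe $\lambda(u,v)=x_f\,c(u,v)$ on pairs representing $f$, and $\lambda(u,v)=c(u,v)$ on boundary segments. The prescribed values are $\Gamma$-invariant and obey (P1) with the factors $c(p)$. They therefore determine all cross-ratios of $\Delta$, and hence a unique undecorated structure, by Theorem 7.2(b).

Choose plain vertices at the corners of a lifted triangle. The three prescribed lengths determine the three vectors $\pm\xi_v$, because three positive scale factors are determined by their pairwise products. Adjacent triangles $123$ and $134$ give the same vectors at their common vertices: if $\xi_4$ is scaled to make $\lambda_{41}$ correct, the cross-ratio makes $\lambda_{34}$ correct. Replacing a vertex $v$ by $g_vv$ multiplies its vector by $c(p)$ and leaves the other two unchanged.

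Thus each plain vertex receives a single horocycle. By uniqueness, this family is $\Gamma$-equivariant. It is therefore a decoration: on a boundary line, $v$ is placed where $H_v$ crosses the line. The relation $\xi_{g_vv}=\pm c(p)\xi_v$ gives $\lambda(p)=c(p)$. Every step was forced, so the map is bijective.

The map is continuous by definition of the topology. Conversely, by (2.1), each $x_\gamma$ is a subtraction-free expression in the coordinates. The lambda length of a lifted ordinary arc is a monomial in the $q_i^{1/2}$ times one $x_\gamma$, or times two of them for a noose. So the inverse is continuous. $\square$

**Lemma 7.4.** *At the point where $q_i=1$ for all $i$ and $x_f=1$ for all $f\in T$, we have $x_\gamma\ge2$ for every tagged arc $\gamma\notin T$.*

*Proof.* At this point $c=1$, so $x=\lambda$ and every puncture is a cusp. Present $T$ by $(\Delta,\varepsilon)$ and tag all corners by $\varepsilon$. Every edge of the lifted triangulation has lambda length $1$; for nooses this follows from (P3).

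Normalize one triangle to have the vectors $(1,0)$, $(0,1)$, $(1,1)$. If $\xi,\xi'$ are the vectors of an edge, the only vectors having determinant $\pm1$ with both are $\pm\xi\pm\xi'$. By induction, all the vectors are integral. The lifted triangles thus belong to the Farey tessellation, whose edges join the pairs of integral vectors with determinant $\pm1$. The union of these triangles is convex. Hence the lambda length of two vertices tagged by $\varepsilon$ is a positive integer, and it equals $1$ only if they span an edge of the lifted triangulation.

Let $d_p$ be the number of corners of $\Delta$ at a puncture $p$. The horocycle with tag $\varepsilon(p)$ has length $d_p$, since each corner contributes $1$. The other horocycle has length $1/d_p$, so reversing the tag multiplies the vector by $d_p$.

It follows that $x_\gamma$ is a positive integer. If it equals $1$, then the underlying arc of $\gamma$ lies in $\Delta$, and its tags can differ from $\varepsilon$ only at a puncture with $d_p=1$. Such a puncture lies inside a self-folded triangle, so $\gamma\in T$. $\square$

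We can now state and prove the main theorem.

**Theorem 7.5.** *For every finite family of laminations $\mathbf L$, there is a unique normalized exchange pattern on $\mathbf E$ over $\operatorname{Trop}(q_i:i\in I)$ whose extended exchange matrices are the $\tilde B(T,\mathbf L)$. Its cluster variables are labelled bijectively by the tagged arcs, and its exchange graph is $\mathbf E$.*

*For every choice of lifts of $\mathbf L$, the laminated lambda lengths give a positive realization of this pattern. That is, they satisfy its exchange relations, and each cluster together with the $q_i$ maps $\overline{\mathcal T}(\mathbf S,\mathbf M,\mathbf L)$ homeomorphically onto $\mathbb R_{>0}^{n+|I|}$.*

*Proof.* By Proposition 4.3 and Lemmas 5.2 and 6.2, the functions $x_\gamma$ and the monomials $y_e(T)=\prod_i q_i^{b_e(T,L_i)}$ satisfy (2.1) and (2.2). Proposition 7.3 gives the homeomorphisms. It also shows that each cluster and the $q_i$ are algebraically independent. By (2.1), all clusters generate the same field. So we have an exchange pattern and a positive realization of it. The pattern is unique because one seed determines all the others.

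Given $\gamma\ne\gamma'$, choose $T$ containing $\gamma$. If $\gamma'\in T$, then $x_\gamma$ and $x_{\gamma'}$ are different coordinates. Otherwise Lemma 7.4 separates them. In both cases they differ even on the locus where all $q_i=1$. $\square$

*Proof of Theorem 3.1.* Uniqueness follows from the connectedness of $\mathbf E$.

For existence, append the identity matrix to $B(T_0)$. Mutate the result along a path to a plain triangulation without self-folded triangles. By Theorem 7.2(a), the appended rows are now the shear coordinates of laminations $L_1,\dots,L_n$. Mutating back shows that the pattern of Theorem 7.5 for these laminations has principal coefficients at $T_0$. Let $X_\gamma(\mathbf x;q)$ be its cluster variables, expressed in the initial seed, and put $F_\gamma(q)=X_\gamma(1;q)$.

Now mutate the given seed $(\mathbf x,\mathbf y,B(T_0))$ along any path from $T_0$ to $T$. The separation formulas [FZ, Theorem 3.7 and Proposition 3.13] express the result through the principal pattern:

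$$x_\gamma=\frac{X_\gamma(\mathbf x;\mathbf y)}{F_\gamma|_{\mathbb P}(\mathbf y)},\qquad y_e(T)=\prod_i y_i^{\,b_e(T,L_i)}\prod_{f\in T}F_f|_{\mathbb P}(\mathbf y)^{\,b_{fe}(T)}.$$

Here $|_{\mathbb P}$ denotes evaluation using $\oplus$. The first expression depends only on $\gamma$, and the second only on $T$ and $e$. We therefore obtain an exchange pattern on $\mathbf E$.

Finally, send every element of $\mathbb P$ to $1$, which is legitimate in subtraction-free expressions. This takes $x_\gamma$ to $X_\gamma(\mathbf x;1)$. These functions are pairwise distinct by the last paragraph of the proof of Theorem 7.5, so the $x_\gamma$ are distinct too. $\square$
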